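\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Phase-locking with arbitrary inertia]{Asymptotic phase-locking in the Kuramoto model with arbitrary inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sufficient condition for asymptotic phase-locking in the inertial Kuramoto model that allows every inertia $m\ge0$ and puts no upper bound on the coupling strength $\kappa$. The natural frequencies may have diameter of order $\kappa (R^0)^{3/2}(1+m\kappa)^{-1/2}$, where $R^0$ is the initial order parameter. The previous condition involved $(R^0)^2$ and required $m\kappa$ to be small. Examples show that the exponent $3/2$, the dependence on $m\kappa$ and our bound on the initial frequencies are each optimal. We then remove the dependence on $R^0$ in two ways. Uniformly random phases lock with high probability above a coupling strength independent of the number $N$ of oscillators. Almost every initial datum locks under a condition that reduces to $\kappa\ge CN^{3/4}\max_{i,j}|\nu_i-\nu_j|$ when $m=0$. The main tool is an explicit functional on the phase torus that decreases outside a small neighborhood of the incoherent states.
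\end{abstract}

\maketitle

\section{Introduction}

Coupled oscillators with different natural rhythms can settle on a common frequency when their interaction is strong enough. The standard model of this effect is due to Kuramoto \cite{Ku}. Its second-order version arises for power networks \cite{BH} and for fireflies \cite{Er}, and reads
\begin{equation}\label{model}
\begin{cases}
\displaystyle m\ddot\theta_i+\dot\theta_i=\nu_i+\frac\kappa N\sum_{j=1}^N\sin(\theta_j-\theta_i),\quad t>0,\\
(\theta_i,\dot\theta_i)(0)=(\theta_i^0,\omega_i^0),\quad i\in[N]=\{1,\dots,N\}.
\end{cases}
\end{equation}
Here $N\ge2$, $\kappa>0$ and $m\ge0$. When $m=0$, only the initial phases are prescribed. We write $\Theta^0=(\theta_i^0)$, $\Omega^0=(\omega^0_i)$, $\V=(\nu_i)$ and $\nu_c=\frac1N\sum_i\nu_i$, and set
\[
\D(\V)=\max_{i,j}|\nu_i-\nu_j|,\qquad Re^{\mathrm i\phi}=\frac1N\sum_{j}e^{\mathrm i\theta_j},\qquad R^0=R(0).
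\]
A solution exhibits \emph{asymptotic phase-locking}, or simply \emph{locks}, if $\theta_i(t)-\nu_ct$ converges and $\dot\theta_i(t)\to\nu_c$ for every $i$.

For $m=0$, Ha and Ryoo \cite{HR} proved that the solution locks if $\kappa>1.6\,\D(\V)/(R^0)^2$, and that almost every solution locks if $\kappa>1.6N\D(\V)$. For $m>0$, Cho, Dong, Ha and Ryoo \cite[Theorem 1.1]{CDHR} proved locking under the conditions
\begin{equation}\label{old}
\D(\V)/\kappa\le x(R^0)^2,\qquad m\kappa\le y(R^0)^2,\qquad \D(\Omega^0)/\kappa\le z(R^0)^2,
\end{equation}
with suitable constants $x,y,z$. These confine $\kappa$ to a bounded interval, which is empty unless $m\D(\V)\le xy(R^0)^4$. The sequel \cite{CDHR2} bounds the limiting order parameter from below, again for small inertia.

\subsection{Main results}
Our first theorem removes the smallness of $m\kappa$ and lowers the exponent of $R^0$. The new exponent is an improvement even for $m=0$.

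\begin{theorem}\label{T1}
Suppose that $R^0>0$ and
\begin{equation}\label{new}
\frac{\D(\V)}\kappa\le\frac{(R^0)^{3/2}}{30\sqrt{1+m\kappa}},\qquad
m\sqrt{\Var(\Omega^0)}\le\frac{R^0\sqrt{1+m\kappa}}{30}.
\end{equation}
Then the solution to \eqref{model} has the following properties.
\begin{enumerate}
\item (Asymptotic phase-locking) It locks, and $R(t)\ge\frac25R^0$ for all $t\ge0$.
\item (Ordered majority cluster) There are a set $\mathcal A\subset[N]$ with $|\mathcal A|\ge(\frac12+\frac{R^0}6)N$ and integers $k_i$ such that, for $i,j\in\mathcal A$ with $\nu_i\ge\nu_j$,
\[
\frac{\nu_i-\nu_j}\kappa\le\lim_{t\to\infty}\big(\theta_i(t)-\theta_j(t)\big)-2\pi(k_i-k_j)\le\frac3{R^0}\,\frac{\nu_i-\nu_j}\kappa .
\]
\end{enumerate}
\end{theorem}
\begin{proof} See Section \ref{S3}. \end{proof}

\begin{remark}
Condition \eqref{new} holds for every
\begin{equation}\label{threshold}
\kappa\ge\frac{30\,\D(\V)}{(R^0)^{3/2}}+\frac{900\,m\D(\V)^2}{(R^0)^3}+\frac{900\,m\Var(\Omega^0)}{(R^0)^2}.
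\end{equation}
Thus, for each $m$, every datum with $R^0>0$ has a finite critical coupling strength. For fixed $x,y,z$, condition \eqref{old} implies \eqref{new} once $R^0$ is small. We have not optimized the number $30$. For small inertia and $R^0$ of order one, the numerical constants of \cite{CDHR,HR} are better.
\end{remark}

Each of the scalings in \eqref{new} is forced by an example.

\begin{theorem}\label{T2}
There is a solution that does not lock in each of the following situations.
\begin{enumerate}
\item (Inertia) $N\ge3$, $m\ge0$ and $\kappa>0$ are arbitrary, $\Omega^0=0$, $R^0=1-\frac2N$, and $\D(\V)\sqrt{1+m\kappa}=3\kappa$.
\item (Initial frequencies) $N=4$, the values $m,\kappa,\D(\V)>0$ and $R^0\in(0,1)$ are arbitrary, and $m\sqrt{\Var(\Omega^0)}\le3R^0\sqrt{1+m\kappa}$.
\item (The exponent $3/2$) $N=4$, $R^0>0$ is as small as we wish, the second inequality in \eqref{new} holds, and $\D(\V)\sqrt{1+m\kappa}\le C\kappa(R^0)^{3/2}$ with an absolute constant $C$. One can take $m=0$ or $m>0$ small.
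\end{enumerate}
Moreover, let $N=2$, $\nu_1>\nu_2$ and $\omega_1^0>\omega_2^0$. If $m\min\{\D(\V),\D(\Omega^0)\}^2>4\kappa$, then $\theta_1-\theta_2\to\infty$ for every $\Theta^0$.
\end{theorem}
\begin{proof} See Appendix \ref{SA}. \end{proof}

Question 1.1 of \cite{CDHR} asks for a critical coupling strength that works for all $m$ at once. The last assertion, which reflects the classical running solutions of a damped pendulum \cite{LHM}, shows that there is none. The linear growth of \eqref{threshold} in $m$ is necessary.

Uniformly random phases have $R^0$ of order $N^{-1/2}$, so any condition in terms of $R^0$ degenerates as $N\to\infty$. The emergence of synchrony from such data is singled out as a main difficulty in \cite[Remark 3.2]{CDHR}. We prove that it occurs above a threshold independent of $N$.

When $\D(\V)\le\kappa/30$, there is exactly one phase-locked state, up to rotation, with $R\ge\frac12$ and $\cos(\theta_i-\phi)>0$ for all $i$ (Lemma \ref{principal}). We call it the \emph{principal state}. Its order parameter is $1-(\frac12+o(1))\Var(\V)/\kappa^2$ as $\D(\V)/\kappa\to0$.

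\begin{theorem}\label{T3}
For each $p\ge1$ there are $c,C>0$, depending only on $p$, with the following property. Fix $\V$ and $\Omega^0$ such that
\[
\D(\V)/\kappa\le c(1+m\kappa)^{-3/4},\qquad m\sqrt{\Var(\Omega^0)}\le c(1+m\kappa)^{1/4},
\]
and let $\Theta^0$ be uniformly distributed on $[0,2\pi]^N$. Then the solution locks with probability at least $1-CN^{-p}$. If $m=0$, and for almost every such $\Omega^0$ if $m>0$, the same bound holds for convergence to the principal state.
\end{theorem}

If $m\D(\V)\le1$, the first condition holds for all $\kappa\ge C'\D(\V)$ with $C'=C'(p)$. This is optimal up to the constant, because no phase-locked state exists for $\kappa<\D(\V)/2$. Our last theorem assumes nothing about the size of $R^0$ or $\Omega^0$.

\begin{theorem}\label{T4}
There are an absolute constant $c>0$ and constants $c_N>0$ such that, for Lebesgue almost every initial datum, the solution locks and its limit is the principal state, provided that either
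\begin{enumerate}
\item $\D(\V)/\kappa\le cN^{-3/4}(1+m\kappa)^{-3}$, or
\item $N$ is odd and $\D(\V)/\kappa\le c_N(1+m\kappa)^{-3/4}$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proofs of Theorems \ref{T3} and \ref{T4}] See Section \ref{S5}. \end{proof}

For $m=0$ this replaces the factor $N$ of \cite{HR} by $N^{3/4}$. It also proves the weak form of \cite[Conjecture 3.2]{CDHR}, that $\liminf_{t\to\infty}R(t)$ is generically close to $1$ when $\D(\V)/\kappa$ is small, with a smallness threshold depending on $N$ and $m\kappa$. By Theorem \ref{T2}, the dependence on $m\kappa$ cannot be removed.

\begin{remark}[Related work and borrowed ideas]
The exponent $3/2$ is known for the Winfree model, by a bootstrap argument of Ryoo \cite{Ry} that was extended to small inertia in \cite{MRT}. For identical oscillators, an energy condition of the form $m\Var(\Omega^0)\le\kappa(R^0)^2$ appears in \cite{CHM}. For $m=0$, high-probability concentration was studied in \cite{MP} for phases drawn from a density with nonzero order parameter.

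Our functional combines two classical devices. One is the cross term used for damped gradient systems \cite{HJ}. The other is the replacement of a tilted potential by a periodic one, from the theory of pendulum-like systems \cite{LRS}. The proof of Theorem \ref{T4}(1) extends the volume argument of \cite{HR}. Lemma \ref{growth} is modeled on three-interval growth lemmas such as those of \cite{Si}.
\end{remark}

\subsection{Roadmap}
Section \ref{S2} rescales the model and collects elementary estimates. Section \ref{S3} constructs the functional and proves Theorem \ref{T1}. Section \ref{S4} shows that a solution which does not lock must stay nearly incoherent, and Section \ref{S5} shows that few solutions can do so. Section \ref{S6} states what remains open. The examples are in Appendix \ref{SA}.

\subsection{Notations and conventions}
On $\mathbb R^N$ we use $\langle x,y\rangle=\frac1N\sum_ix_iy_i$ and $\|x\|^2=\langle x,x\rangle$. The diameter and variance of the entries of $x$ are $\D(x)$ and $\Var(x)$. If $x$ has mean zero, then $|x_i|\le\D(x)$ and $\|x\|\le\D(x)/2$. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|_F$ is the Frobenius norm. The uniform probability measure on $\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$ is $\mathbb P$. Finally, $R_2(\theta)=|\frac1N\sum_je^{2\mathrm i\theta_j}|$.

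\section{Preliminaries}\label{S2}

\subsection{A normalization uniform in the inertia}
Set
\[
b=(1+m\kappa)^{-1/2},\qquad a=1-b^2,\qquad v_i=\frac{\nu_i-\nu_c}{\kappa b}.
\]
The mean phase $\theta_c$ solves $m\ddot\theta_c+\dot\theta_c=\nu_c$. We subtract $\theta_c(t)-\theta_c(0)$ from every phase and take $\kappa bt$ as the new time. Then \eqref{model} becomes
\begin{equation}\label{norm}
a\ddot\theta+b\dot\theta=G(\theta):=bv+F(\theta),\qquad F_i(\theta)=R\sin(\phi-\theta_i).
\end{equation}
Both $v$ and $\omega:=\dot\theta$ have mean zero, and locking means that $\theta$ converges and $\omega\to0$. Moreover,
\begin{equation}\label{dict}
\D(v)=\frac{\D(\V)\sqrt{1+m\kappa}}\kappa,\qquad a\|\omega(0)\|=\frac{m\sqrt{\Var(\Omega^0)}}{\sqrt{1+m\kappa}}.
\end{equation}
We work with \eqref{norm} until the end of Section \ref{S5}. It defines a smooth flow on $\mathbb T^N\times\{\omega:\sum_i\omega_i=0\}$, or on $\mathbb T^N$ if $a=0$. Null sets in this space correspond to null sets of data for \eqref{model}.

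A solution of $a\ddot x+b\dot x=f$ satisfies
\begin{equation}\label{duh}
\begin{aligned}
a\dot x(t)&=e^{-bt/a}a\dot x(0)+\int_0^te^{-b(t-\tau)/a}f(\tau)\,d\tau,\\
x(t)&=x(0)+g(t)\,a\dot x(0)+\int_0^tg(t-\tau)f(\tau)\,d\tau,
\end{aligned}
\end{equation}
where $g(t)=(1-e^{-bt/a})/b$ and the exponentials are read as $0$ if $a=0$. Since $g(t)\le\min\{1/b,t/a\}$ and $a+b^2=1$, we have $0\le g(t)\le2(1+t)$ for every inertia. The first formula also shows that $\omega$ is bounded along each solution of \eqref{norm}.

\subsection{The interaction field}
The field $F$ is the gradient of $R^2/2$ with respect to $\langle\cdot,\cdot\rangle$. Its Jacobian is the symmetric matrix
\[
H(\theta)=A(\theta)-\operatorname{diag}\big(R\cos(\theta_i-\phi)\big),\qquad A_{ij}(\theta)=\tfrac1N\cos(\theta_i-\theta_j).
\]

\begin{lemma}\label{basic}
Let $\theta,\psi,\vartheta\in\mathbb R^N$ and $x=\theta-\psi$.
\begin{enumerate}
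\item We have $\|F\|\le R$, $\|H\|\le1$, $\|H-A\|\le R$, $\tr(H-A)=-NR^2$ and $|R(\theta)-R(\psi)|\le\|x\|$.
\item The range of $A$ is spanned by $(\cos\theta_i)_i$ and $(\sin\theta_i)_i$. Its eigenvalues are $(1\pm R_2)/2$ and $N-2$ zeros.
\item The matrix $B=\int_0^1H(\psi+\tau x)\,d\tau$ satisfies $Bx=F(\theta)-F(\psi)$, $\|B\|\le1$ and
\[
\|B-A(\vartheta)\|\le R(\vartheta)+3\max\{\|\theta-\vartheta\|,\|\psi-\vartheta\|\}.
\]
\item We have $\langle x,F(\theta)-F(\psi)\rangle\ge-\max\{R(\theta),R(\psi)\}\|x\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $H$ follows from $\langle y,Hy\rangle=-\frac1{2N^2}\sum_{i,j}\cos(\theta_i-\theta_j)(y_i-y_j)^2$. The rest of (1) is immediate. For (2), the nonzero eigenvalues of $A$ are those of the Gram matrix of the two stated vectors. Assertion (3) follows from (1) and $|A(\theta)-A(\vartheta)|_F\le\sqrt2\|\theta-\vartheta\|$.

For (4), let $z(\tau)=\frac1N\sum_je^{\mathrm i(\psi_j+\tau x_j)}$. The left-hand side equals $\operatorname{Re}\big(\bar z(1)z'(1)-\bar z(0)z'(0)\big)$. Since $|z''|\le\|x\|^2$, both $z'(0)$ and $z'(1)$ are within $\|x\|^2/2$ of $z(1)-z(0)$. Hence the left-hand side is at least $|z(1)-z(0)|^2-\frac12(R(\theta)+R(\psi))\|x\|^2$.
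\end{proof}

\subsection{The principal state}
The instability of the other phase-locked states is well known \cite{MS}. We include the short argument that we need.

\begin{lemma}\label{principal}
Suppose that $\D(\V)\le\kappa/30$. Then the principal state exists and is unique up to rotation. The data whose solutions lock with any other limit form a null set.
\end{lemma}

\begin{proof}
Equilibria with $R\ge\frac12$ and all $\cos(\theta_i-\phi)>0$ are given by
\[
\theta_i-\phi=\arcsin(bv_i/R),\qquad R=\frac1N\sum_i\sqrt{1-b^2v_i^2/R^2}.
\]
As $|bv_i|\le1/30$, the last expression is a contraction of $[\frac12,1]$ in the variable $R$. This gives existence and uniqueness.

Suppose that $H\le0$ at an equilibrium. Lemma \ref{basic}(1),(2) gives $R\ge\frac12$, and $H_{ii}\le0$ gives $R\cos(\theta_i-\phi)\ge1/N$. Thus at every non-principal equilibrium $H$ has an eigenvalue $h>0$. The linearized flow then has an eigenvalue $\lambda>0$, with $a\lambda^2+b\lambda=h$.

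By the center-stable manifold theorem \cite[Theorem III.7]{Sh}, such an equilibrium has a neighborhood $U$ for which all points whose forward orbits stay in $U$ lie in a $C^1$ submanifold of positive codimension. Countably many such neighborhoods cover the non-principal equilibria. Every datum in question is carried into one of the corresponding submanifolds at some integer time, so these data form a null set.
\end{proof}

\section{A Lyapunov functional on the torus}\label{S3}

The energy $\frac a2\|\omega\|^2-\frac12R^2-b\langle v,\theta\rangle$ decreases, but it is not bounded below. Away from incoherence, an oscillator feels a small force only near $\phi$ or $\phi+\pi$. We therefore replace $\langle v,\theta\rangle$ by a periodic function that has the same gradient whenever all phase differences are close to $\pi\mathbb Z$.

\subsection{Construction and dissipation}
Fix $\eps>0$ with $\D(v)\le\eps$, and fix $s\in(0,\pi/4]$. Let $\chi$ be the continuous, odd, $\pi$-periodic function that equals $x$ on $[0,s]$, is affine on $[s,\pi/2]$, and vanishes at $\pi/2$. With $\mu=1+b^2/2\in(1,\frac32]$, define
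\begin{align*}
W&=\frac1{2N^2}\sum_{i,j}(v_i-v_j)\,\chi(\theta_i-\theta_j),\\
L&=\frac a2\|\omega\|^2-\frac{ab}2\langle\omega,G\rangle-\mu\Big(\frac{R^2}2+bW\Big),\\
\B&=\{(\theta,\omega):\ Rs<10\eps,\ \|\omega\|<6\eps\}.
\end{align*}
Since $|\chi|\le s$ and $N^{-2}\sum_{i,j}|v_i-v_j|\le\eps/2$, we have $|W|\le\eps s/4$. Write $k=\sqrt a\|\omega\|$. Using $\sqrt a\,b\le\frac12$, we get
\begin{equation}\label{size}
\Big|L-\frac{k^2}2+\frac{\mu R^2}2\Big|\le\frac{k\|G\|}4+\frac{\mu b\eps s}4,\qquad\|G\|\le R+\frac\eps2.
\end{equation}

\begin{lemma}\label{diss}
Along a solution of \eqref{norm}, $L$ is locally Lipschitz. At almost every time at which $(\theta,\omega)\notin\B$,
\[
\dot L\le-\frac b{10}\big(\|\omega\|^2+\|G\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $J=\langle v,\omega\rangle-\dot W$. From \eqref{norm},
\begin{align*}
\tfrac d{dt}\tfrac a2\|\omega\|^2&=-b\|\omega\|^2+\langle\omega,G\rangle,\\
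\tfrac d{dt}\,a\langle\omega,G\rangle&=\|G\|^2-b\langle\omega,G\rangle+a\langle\omega,H\omega\rangle,\\
\tfrac d{dt}\big(\tfrac12R^2+bW\big)&=\langle\omega,G\rangle-bJ.
\end{align*}
The terms $\langle\omega,G\rangle$ cancel in $\dot L$. As $a\|H\|\le1$, we obtain
\begin{equation}\label{Ldot}
\dot L\le-b\Big(\frac12\|\omega\|^2+\frac12\|G\|^2-\frac32|J|\Big).
\end{equation}

Because $v$ has mean zero,
\[
J=\frac1{2N^2}\sum_{i,j}(v_i-v_j)\frac d{dt}\big[(\theta_i-\theta_j)-\chi(\theta_i-\theta_j)\big].
\]
The function $x-\chi(x)$ is $2$-Lipschitz, and it is locally constant where $\operatorname{dist}(x,\pi\mathbb Z)<s$. Let $P$ be the proportion of ordered pairs with $\operatorname{dist}(\theta_i-\theta_j,\pi\mathbb Z)\ge s$. The Cauchy--Schwarz inequality gives
\[
|J|\le\eps\sqrt{2P}\,\|\omega\|.
\]

\noindent$\bullet$ Case A ($\|\omega\|\ge6\eps$). Since $P\le1$, we have $\frac32|J|\le0.4\|\omega\|^2$.

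\noindent$\bullet$ Case B ($Rs\ge10\eps$). Each pair counted by $P$ contains an index $i$ with $\operatorname{dist}(\theta_i-\phi,\pi\mathbb Z)\ge s/2$. For this index,
\[
|G_i|\ge R\sin(s/2)-\eps\ge0.48Rs-\eps\ge3.8\eps.
\]
Hence $P\le2\|G\|^2/(3.8\eps)^2$, and
\[
\tfrac32|J|\le\tfrac3{3.8}\|\omega\|\|G\|\le0.4\big(\|\omega\|^2+\|G\|^2\big).
\]
In both cases the claim follows from \eqref{Ldot}.
\end{proof}

\begin{lemma}\label{lock}
A solution that lies outside $\B$ for all large $t$ locks.
\end{lemma}

\begin{proof}
By \eqref{size}, $L$ is bounded below, so $\|\omega\|^2+\|G\|^2$ is integrable in time. Both $\omega$ and $G$ are bounded and have bounded derivatives. Hence both tend to $0$. In particular $R\ge10\eps/s$ for large $t$.

Every limit point of $(\theta_i-\phi)_i$ in $\mathbb T^N$ therefore satisfies $10\eps/s\le R\le1$ and
\[
\sin(\theta_i-\phi)=\frac{bv_i}R,\qquad R-\frac1N\sum_i\pm\sqrt{1-b^2v_i^2/R^2}=0
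\]
for some choice of signs. For each choice, the last left-hand side is an unbounded analytic function of $R\in(\eps,\infty)$, so it has finitely many zeros in $[10\eps/s,1]$. The limit set is thus finite. It is also connected, so it is a single point. Therefore the phase differences converge. The mean phase is constant, so $\theta$ converges.
\end{proof}

\subsection{Trapping}
The functional dissipates where $R\ge10\eps/s$, while the corrector $W$ has size $\eps s$. Keeping $\eps s$ below a small multiple of $R^2$ leads to the exponent $3/2$.

\begin{proposition}\label{trap}
If $R^0>0$, $\D(v)\le(R^0)^{3/2}/26$ and $\sqrt a\|\omega(0)\|\le R^0/2$, then $R(t)>R^0/2$ for all $t\ge0$ and the solution locks.
\end{proposition}

\begin{proof}
Take $\eps=(R^0)^{3/2}/26$ and $s=20\eps/R^0\le10/13<\pi/4$. Then $\B\subset\{R<R^0/2\}$ and $\eps s/4\le0.01(R^0)^2$. Also $\|G\|\le1.04R$ whenever $R\ge R^0/2$. By \eqref{size},
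\[
L(0)/\mu\le\Big(\frac18+\frac{1.04}8-\frac12+0.01\Big)(R^0)^2<-0.2(R^0)^2.
\]
Suppose that $R$ first reaches $R^0/2$ at time $t_*$. Lemma \ref{diss} gives $L(t_*)\le L(0)$. On the other hand, $\frac12k^2-\frac14k\|G\|\ge-\frac1{32}\|G\|^2$, so
\[
L(t_*)/\mu\ge-\Big(\frac{0.52^2}{32}+\frac18+0.01\Big)(R^0)^2>-0.15(R^0)^2.
\]
This is a contradiction. Hence $R>R^0/2$ at all times, and Lemma \ref{lock} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
By \eqref{dict}, the hypotheses read
\begin{equation}\label{hyp}
\D(v)\le(R^0)^{3/2}/30,\qquad a\|\omega(0)\|\le R^0/30.
\end{equation}

\noindent$\bullet$ Step A (locking). If $a=0$ or $a\ge1/225$, Proposition \ref{trap} applies at once. Otherwise $b>0.99$, and we first wait through an initial layer of length $t_1=\frac a{2b}\log\frac1a<0.013$. As long as $t\le t_1$ and $R\le1.1R^0$, formula \eqref{duh} and the bound $|\dot R|\le\|\omega\|$ give
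\[
\|\omega(t)\|\le e^{-bt/a}\|\omega(0)\|+1.2R^0,\qquad|R(t)-R^0|\le\frac{R^0}{30b}+1.2R^0t_1<0.05R^0.
\]
By continuity these bounds hold on all of $[0,t_1]$. Since $e^{-bt_1/a}=\sqrt a$,
\[
\sqrt a\|\omega(t_1)\|\le\frac{R^0}{30}+\frac{1.2R^0}{15}\le\frac{R(t_1)}2,\qquad\D(v)\le\frac{R(t_1)^{3/2}}{26}.
\]
Proposition \ref{trap}, applied from time $t_1$, proves assertion (1).

\smallskip
\noindent$\bullet$ Step B (the majority cluster). All quantities in this step refer to the limit. There $R\ge\frac25R^0$ and $\sin(\theta_i-\phi)=(\nu_i-\nu_c)/(\kappa R)$, so $\sin^2(\theta_i-\phi)\le R/50$. Let $\mathcal A=\{i:\cos(\theta_i-\phi)>0\}$ and $\lambda=|\mathcal A|/N$. Then
\[
R=\frac1N\sum_i\cos(\theta_i-\phi)\le\lambda-(1-\lambda)\Big(1-\frac R{50}\Big)\le2\lambda-1+\frac R{50},
\]
which gives $\lambda\ge\frac12+\frac{R^0}6$. For $i\in\mathcal A$ we have $\theta_i-\phi\equiv\arcsin\frac{\nu_i-\nu_c}{\kappa R}$ modulo $2\pi$. The derivative of $\arcsin$ lies in $[1,1.02]$ on the relevant interval, and assertion (2) follows. \qed

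\section{Solutions that do not lock}\label{S4}

For large inertia, a solution may reach a large value of $R$ with too much kinetic energy for Theorem \ref{T1} to apply. We show that, under a stronger bound on $\D(v)$, a single such excursion dissipates enough to force locking.

\begin{proposition}\label{dich}
There is an absolute constant $c_0\in(0,10^{-4})$ with the following property. Let $0<r\le1$ and $\D(v)\le c_0\sqrt b\,r^{3/2}$, and consider a solution that does not lock.
\begin{enumerate}
\item If $a\|\omega(t_0)\|\le6c_0\sqrt b\,r$, then $R(t)<r$ for all $t\ge t_0$.
\item For all large $t$, we have $R(t)<r$ and $a\|\omega(t)\|\le2r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $L$ and $\B$ with $\eps=c_0\sqrt b\,r^{3/2}$ and $s=\sqrt r/2$. On $\B$ we have $R\le20c_0\sqrt b\,r$ and $k\le6c_0\sqrt b\,r$. Also $b\eps s\le c_0br^2$, and \eqref{size} gives $L\le k^2+\eps^2+b\eps s$ everywhere. Hence there is an absolute constant $C_0$ such that, with $E=C_0c_0br^2$,
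\begin{equation}\label{E}
|L|\le E\ \text{ on }\B,\qquad L\le E\ \text{ whenever }k\le60c_0\sqrt b\,r.
\end{equation}
Choose $c_0$ so small that $2E<br^2/1200$. By Lemma \ref{diss} and \eqref{E}, each of the conditions $L\le E$ and $L<-E$ persists once it holds. The second would keep the solution outside $\B$, so by Lemma \ref{lock} it never holds.

The criterion \eqref{hyp} must fail at every time. Therefore
\begin{equation}\label{fast}
R(t)\ge r/2\quad\Longrightarrow\quad a\|\omega(t)\|>r/60.
\end{equation}

(1) By \eqref{fast}, $R(t_0)<r/2$. Suppose that $R$ first reaches $r$ after $t_0$ at time $t_2$, and let $t_1$ be the last earlier time with $R=r/2$. By \eqref{duh} and \eqref{fast},
\[
\frac r{60}<a\|\omega(t_2)\|\le6c_0r+\frac ab(r+\eps),
\]
which forces $a\ge1/100$. Hence $k(t_0)\le60c_0\sqrt b\,r$, and so $L(t_1)\le E$. On $[t_1,t_2]$ the solution lies outside $\B$ and $\|\omega\|\ge r/60$. Moreover $\int_{t_1}^{t_2}\|\omega\|\,dt\ge r/2$. Lemma \ref{diss} now gives
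\[
L(t_2)\le E-\frac b{10}\cdot\frac r{60}\cdot\frac r2<-E,
\]
which is impossible.

(2) By Lemma \ref{lock}, the solution lies in $\B$ at some time $t_0$. From then on $L\le E$, and $R<r$ by (1). These bounds and \eqref{size} give $k\le2r$. Finally, $a\|\omega\|\le k$.
\end{proof}

\section{Instability of incoherence}\label{S5}

\subsection{A growth lemma}
Where $R$ is small, $H$ is close to the nonnegative matrix $A$. The next lemma turns this into exponential separation, with constants independent of $N$ and of the inertia. For a curve $x$ we write $\varrho_x=(\|x\|^2+a^2\|\dot x\|^2)^{1/2}$.

\begin{lemma}\label{growth}
Given $\alpha\in(0,\frac12]$ and $q\ge1$, there are $T,\Gamma\ge1$, $K\ge2$ and $\eta\in(0,1)$, depending only on $\alpha$ and $q$, such that the following holds. Let
\[
a\ddot x+b\dot x=B(t)x+f\ \text{ on }[0,2T],\qquad\|B(t)\|\le1,\qquad\int_0^{2T}\|f\|\,dt\le I.
\]
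\begin{enumerate}
\item We have $\varrho_x\le\Gamma(\varrho_x(0)+I)$ on $[0,2T]$.
\end{enumerate}
Suppose also that $\|B(t)-A\|\le\eta$ on $[0,2T]$, for a fixed symmetric matrix $A$ with spectrum in $\{0\}\cup[\alpha,1]$.
\begin{enumerate}
\item[(2)] If $\varrho_x(T)\ge K\max\{\varrho_x(0),\Gamma I\}$, then
\[
\varrho_x(2T)\ge K^q\varrho_x(T)\quad\text{and}\quad\|B(T)x(T)\|\ge\tfrac\alpha2\varrho_x(T).
\]
\item[(3)] If $I=0$, $a\dot x(0)=0$ and $\|Ax(0)\|\ge\frac\alpha2\|x(0)\|$, then $\varrho_x(T)\ge K^q\varrho_x(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $T\ge1$, assertion (1) holds with $\Gamma=\Gamma(T)$ by \eqref{duh} and Gr\"onwall's inequality. Put $\eta=\min\{\alpha/100,1/(2T\Gamma^2)\}$. Let $y$ solve $a\ddot y+b\dot y=Ay$ with the same data as $x$. Then $x-y$ solves the equation for $x$ with zero data and forcing $f+(B-A)y$. Applying (1) to $y$ and to $x-y$ gives $\varrho_{x-y}\le\Gamma I+\varrho_x(0)$.

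Decompose $y$ along the eigenspaces of $A$. For an eigenvalue $h\in[\alpha,1]$, the positive root $\lambda$ of $a\lambda^2+b\lambda=h$ lies in $[\alpha/2,1]$. The growing part of the corresponding component $y_h$ is
\begin{equation}\label{plus}
e^{\lambda t}\,\frac{(b+a\lambda)y_h(0)+a\dot y_h(0)}{b+2a\lambda},\qquad\text{where }b+2a\lambda\ge\frac\alpha2.
\end{equation}
The rest of $y_h$ is a decaying exponential, or zero if $a=0$. The component in $\ker A$ grows at most linearly, by \eqref{duh}. Let $y^+$ be the sum of the terms \eqref{plus}. We conclude that, on $[0,2T]$,
\[
\varrho_{x-y^+}\le C_\alpha T\max\{\varrho_x(0),\Gamma I\},
\]
where $C_\alpha\ge1$ depends only on $\alpha$. Furthermore,
\[
\varrho_{y^+}(t+T)\ge e^{\alpha T/2}\varrho_{y^+}(t),\qquad\|Ay^+\|\ge\frac\alpha{\sqrt2}\varrho_{y^+}.
\]
Set $K=10C_\alpha T/\alpha$, and fix $T$ so large that $\alpha e^{\alpha T/2}\ge8K^q$.

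Under the hypothesis of (2), $\varrho_{x-y^+}\le\frac\alpha{10}\varrho_x(T)$, so $\varrho_{y^+}(T)\ge0.9\varrho_x(T)$. Hence
\[
\varrho_x(2T)\ge(0.9e^{\alpha T/2}-0.1)\varrho_x(T),\qquad
\|B(T)x(T)\|\ge\Big(\frac{0.9\alpha}{\sqrt2}-\frac\alpha{10}-\eta\Big)\varrho_x(T),
\]
which proves (2). Under the hypotheses of (3), formula \eqref{plus} gives $\|y^+(0)\|\ge\frac12\|Ax(0)\|\ge\frac\alpha4\varrho_x(0)$. Therefore $\varrho_x(T)\ge(2K^q-K)\varrho_x(0)$, which proves (3).
\end{proof}

With these constants, set $\delta=\eta/(100\Gamma)$ and $I_j=[jT,(j+2)T]$.

\begin{proposition}\label{thin}
Fix $\omega(0)$, $n\ge1$ and $0<r\le\alpha\delta/4$. Let $\mathcal E_n\subset\mathbb T^N$ be the set of initial phases for which $R(t)\le r$ for all $t\ge0$ and
\[
R_2(\theta(jT))\le1-2\alpha,\qquad\sup_{t\in I_j}\|\theta(t)-\theta(jT)\|\le\frac\eta{10}\qquad(0\le j<n).
\]
Then $\mathbb P(\mathcal E_n)\le6\alpha^{-3}NK^{-qn}$.
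\end{proposition}

\begin{proof}
Let $\Phi_\sigma$ be the flow of the vector field $(\cos\theta_i)_i$ on $\mathbb T^N$, and let $\sigma_0=\alpha^2\delta/N$. Suppose that $\theta^0$ and $\Phi_\sigma\theta^0$ both lie in $\mathcal E_n$, where $0<\sigma\le\sigma_0$. Let $\theta$ and $\theta+x$ be the two solutions, and put $\varrho_j=\varrho_x(jT)$. By Lemma \ref{basic}(3), $a\ddot x+b\dot x=Bx$, and $\|Bx\|\le2r$.

The vector $u=(\cos\theta_i^0)_i$ lies in the range of $A(\theta^0)$ and satisfies $\|u\|^2\ge(1-R_2(\theta^0))/2\ge\alpha$. Also $\|x(0)-\sigma u\|\le\sigma^2\le\frac\alpha4\sigma\|u\|$. Hence
\[
\|A(\theta^0)x(0)\|\ge\frac\alpha2\|x(0)\|,\qquad\frac{\alpha\sigma}2\le\varrho_0\le\delta.
\]

If $j<n$ and $\varrho_j\le\delta$, then Lemmas \ref{growth}(1) and \ref{basic}(3) give
\[
\|B-A(\theta(jT))\|\le r+3\Big(\frac\eta{10}+\Gamma\delta\Big)\le\eta\quad\text{on }I_j.
\]
In particular, Lemma \ref{growth}(3) gives $\varrho_1\ge K^q\varrho_0$. If moreover $\varrho_{j+1}\ge K^q\varrho_j$, then Lemma \ref{growth}(2) gives $\varrho_{j+2}\ge K^q\varrho_{j+1}$ and $\varrho_{j+1}\le4r/\alpha\le\delta$. By induction, $K^{qn}\varrho_0\le\varrho_n\le\delta$. Thus $\sigma\le\ell:=2\delta K^{-qn}/\alpha$.

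It follows that, for every $\vartheta\in\mathbb T^N$, the set $\{\sigma\in[0,\sigma_0]:\Phi_\sigma\vartheta\in\mathcal E_n\}$ has diameter at most $\ell$. The divergence of $(\cos\theta_i)_i$ is bounded by $N$ in absolute value, and $N\sigma_0\le1$. Fubini's theorem therefore gives
\[
e^{-1}\sigma_0\,\mathbb P(\mathcal E_n)\le\int_0^{\sigma_0}\mathbb P(\Phi_{-\sigma}\mathcal E_n)\,d\sigma\le\ell.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Take $\alpha=\frac14$, $q=8(p+1)$ and $r=\delta/16$. By enlarging $C$ we may assume that $N$ is large in terms of $p$. Set
\[
n=\Big\lfloor\frac{\log N}{8\log K}\Big\rfloor,\qquad I=N^{-1/4}.
\]
By \eqref{dict}, the hypotheses say that $\D(v)\le c\sqrt b$ and $a\|\omega(0)\|\le c\sqrt b$. Let $\psi$ solve the uncoupled equation $a\ddot\psi+b\dot\psi=bv$ with the same data as $\theta$. We choose $c$ so small that Proposition \ref{dich}(1) applies with $t_0=0$ and that, by \eqref{duh},
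\[
\|\psi(t)-\psi(jT)\|\le\delta\qquad(t\in I_j,\ j\ge0).
\]

\noindent$\bullet$ Step A (the uncoupled motion stays incoherent). Let $\mathcal G$ be the event that
\[
\int_0^{(n+2)T}R(\psi(t))\,dt\le I,\qquad R(\psi(jT))\le I,\quad R_2(\psi(jT))\le I\quad(0\le j\le n).
\]
For each $t$, the point $\psi(t)$ is a deterministic translate of $\Theta^0$, so it is uniform on $\mathbb T^N$. By Hoeffding's inequality, the $l$-th moments of $R(\psi(t))$ and $R_2(\psi(t))$ are at most $C_lN^{-l/2}$. The inequalities of Jensen and Markov, with $l=4p+1$, give
\[
\mathbb P(\mathcal G^c)\le C(\log N)^lN^{-l/4}\le C'N^{-p}.
\]

\noindent$\bullet$ Step B (a solution that does not lock follows $\psi$). Suppose that $\mathcal G$ occurs and that $\theta$ does not lock. By Proposition \ref{dich}(1), $R(\theta(t))<r$ for all $t\ge0$. The difference $x=\theta-\psi$ has zero data and solves $a\ddot x+b\dot x=Bx+F(\psi)$, with $B$ as in Lemma \ref{basic}(3). We claim that $\varrho_j:=\varrho_x(jT)\le\delta$ for all $j\le n$.

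Otherwise, let $j_*\le n$ be the first index at which this fails. For $j<j_*$, Lemma \ref{growth}(1) gives $\|x\|\le2\Gamma\delta$ on $I_j$. Hence
\[
\|B-A(\psi(jT))\|\le I+9\Gamma\delta\le\eta\quad\text{on }I_j,
\]
and Lemma \ref{growth}(2) is available on these intervals. If $\varrho_{j+1}<K\max\{\varrho_j,\Gamma I\}$ for every $j<j_*$, then $\varrho_{j_*}\le K^n\Gamma I\le\Gamma N^{-1/8}\le\delta$, which is false. So the opposite inequality holds for some $j<j_*$. By Lemma \ref{growth}(2), it then holds for each later index up to $j_*-1$. At time $j_*T$ the same lemma gives
\[
\frac\delta8<\|F(\theta)-F(\psi)\|\le r+I=\frac\delta{16}+N^{-1/4}.
\]
This is false for large $N$, and the claim follows.

\smallskip
\noindent$\bullet$ Step C (conclusion). For $j<n$, the claim gives $R_2(\theta(jT))\le I+2\delta\le\frac12$, and $\|\theta(t)-\theta(jT)\|\le4\Gamma\delta\le\eta/10$ on $I_j$. Thus $\Theta^0\in\mathcal E_n$. Since $K^n\ge N^{1/8}/K$, Proposition \ref{thin} bounds the probability of not locking by
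\[
\mathbb P(\mathcal G^c)+384\,NK^qN^{-p-1}\le CN^{-p}.
\]
The assertion about the limit follows from Lemma \ref{principal} and Fubini's theorem. \qed

\subsection{Proof of Theorem \ref{T4}}
For fixed $\omega(0)$, let $\mathcal K$ be the set of $\theta^0\in[0,2\pi)^N$ for which $R(t)\le r$ and $a\|\omega(t)\|\le2r$ for all $t\ge0$. In each case we choose $r$ so that $\mathcal K$ is null for every $\omega(0)$, and so that the hypothesis implies $\D(v)\le c_0\sqrt b\,r^{3/2}$.

This suffices. By Proposition \ref{dich}(2) and Fubini's theorem, every solution that does not lock then lies in a fixed null set at some integer time. Hence almost every solution locks, and Lemma \ref{principal} identifies the limit.

\smallskip
\noindent$\bullet$ Case A (condition (2)). If $R_2=1$, all phases agree modulo $\pi$, and so $R\ge1/N$ because $N$ is odd. By compactness, there is $\alpha=\alpha_N>0$ with $R_2\le1-2\alpha$ on $\{R\le1/(2N)\}$. Take $q=1$ in Lemma \ref{growth}.

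If $\D(v)\le r$, solutions starting in $\mathcal K$ have $\|G\|\le2r$. By \eqref{duh}, we can therefore choose $r=r_N\le\min\{1/(2N),\alpha\delta/4\}$ so small that they move by at most $\eta/10$ in time $2T$. Then $\mathcal K\subset\mathcal E_n$ for all $n$, and $\mathcal K$ is null by Proposition \ref{thin}. By \eqref{dict} we may take $c_N=c_0r_N^{3/2}$.

\smallskip
\noindent$\bullet$ Case B (condition (1)). Take $r=b^3/(20\sqrt N)$ and $c=c_0/20^{3/2}$. Then condition (1) is exactly $\D(v)\le c_0\sqrt b\,r^{3/2}$. Note that $4ar<b^2$.

We show that $\theta^0\mapsto\theta(t)\in\mathbb R^N$ is injective on $\mathcal K$, and that its Jacobian determinant grows exponentially in $t$, uniformly on $\mathcal K$. Since $\omega$ is uniformly bounded, the image has volume $O(t^N)$. Hence $\mathcal K$ is null. For $a=0$ both properties are clear, because the map is a flow and $\tr H=1-NR^2\ge\frac12$ along these solutions. So let $a>0$.

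\emph{Injectivity.} Let $x$ be the difference of two solutions starting at distinct points of $\mathcal K$. As long as $x\ne0$, Lemma \ref{basic}(4) shows that $\lambda=\frac d{dt}\log\|x\|$ satisfies
\begin{equation}\label{ric}
a(\dot\lambda+\lambda^2)+b\lambda\ge-r,\qquad\lambda(0)=0.
\end{equation}
Because $4ar<b^2$, this forces $\dot\lambda>0$ near the level $\lambda=-2r/b$. Thus $\lambda\ge-2r/b$, and $x$ never vanishes.

\emph{Growth of the determinant.} Let $S$ and $S_0$ be the symmetric solutions of
\[
a(\dot S+S^2)+bS=H,\qquad a(\dot S_0+S_0^2)+bS_0=A,\qquad S(0)=S_0(0)=0.
\]
Since $-r\le H\le1$, the least eigenvalue of $S$ satisfies \eqref{ric} almost everywhere, and the greatest satisfies $a\dot\lambda+b\lambda\le1$. So $S$ exists for all $t\ge0$, with $-2r/b\le S\le1/b$. In the same way $0\le S_0\le1/b$. The solution of $\dot X=SX$, $X(0)=\mathrm{Id}$, solves the variational equation $a\ddot X+b\dot X=HX$ with $\dot X(0)=0$. The Jacobian determinant is therefore $\exp\int_0^t\tr S$.

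The trace $\tau=\tr S_0$ satisfies $1-a\tau^2\le a\dot\tau+b\tau\le1$. Hence $|S_0|_F\le\tau\le1/b$. When $\tau\le\frac23$ we have $a\dot\tau\ge1-\frac49a-\frac23b>\frac14$, so $\tau\ge\frac23$ for $t\ge3$.

The difference $Y=S-S_0$ solves $a(\dot Y+S_0Y+YS)+bY=H-A$. Pairing with $Y$ gives
\[
\frac a2\frac d{dt}|Y|_F^2\le-\Big(b-\frac{2ar}b\Big)|Y|_F^2+\sqrt N\,r|Y|_F.
\]
Therefore $|Y|_F\le2\sqrt N\,r/b=b^2/10$. Taking traces,
\[
a\tr\dot Y+b\tr Y\ge-Nr^2-2|S_0|_F|Y|_F-|Y|_F^2\ge-\frac b4.
\]
Thus $\tr Y\ge-\frac14$. It follows that $\tr S\ge-\frac14$ for all $t\ge0$ and $\tr S\ge\frac5{12}$ for $t\ge3$. \qed

\section{Conclusion and future directions}\label{S6}

We have shown that, for each inertia, every datum with $R^0>0$ locks once the coupling is large enough. The sufficient condition has the optimal order in each of $m\kappa$, $R^0$ and $\Omega^0$ separately. We do not claim that it is optimal when $m\kappa\to\infty$ and $R^0\to0$ together. For random phases, the threshold does not depend on $N$. Two questions remain open.

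\begin{question}
For bounded $m\kappa$, does almost every solution lock when $\kappa\ge C\D(\V)$, with $C$ independent of $N$?
\end{question}

For $m=0$ this is a form of \cite[Conjecture 2.1]{HR}. Theorem \ref{T3} gives an exceptional set of measure $O(N^{-p})$, not a null set. Our argument loses control when a solution approaches a configuration with $R=0$ and $R_2=1$, where one of the two positive eigenvalues of $A$ vanishes.

\begin{question}
Can the factor $(1+m\kappa)^{-3/4}$ in Theorem \ref{T3} be replaced by $(1+m\kappa)^{-1/2}$?
\end{question}

The loss comes from Proposition \ref{dich}, which uses the dissipation of only one excursion.

\appendix

\section{Proof of Theorem \ref{T2}}\label{SA}

We return to the original variables of \eqref{model}.

\subsection{Two clusters}
Suppose that oscillators $2,\dots,N$ share their data and natural frequency, and that $D=\nu_1-\nu_2>0$. Then $x=\theta_1-\theta_2$ solves
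\[
m\ddot x+\dot x=D-\kappa\sin x.
\]
Assume that $mD^2>4\kappa$, and set $h=\frac m2\dot x^2-\kappa(1+\cos x)$ and $h_*=\frac m2D^2-2\kappa>0$. We have $\dot h=\dot x(D-\dot x)$, which is positive when $\dot x>0$ and $h<h_*$. Also $\frac m2\dot x^2\ge h$. So if $h$ and $\dot x$ are positive at some time, both stay bounded away from zero afterwards, and $x\to\infty$. This proves the last assertion of the theorem.

For (1), take $x(0)=\pi$, $\Omega^0=0$ and $D=3\kappa/\sqrt{1+m\kappa}$. If $m\kappa\le1$, then $D>\kappa$ and the equation for $x$ has no equilibrium. If $m\kappa>1$, then $mD^2>4\kappa$, and $h$ and $\dot x$ are positive for small $t>0$. In neither case does the solution lock.

\subsection{Four oscillators}
Let $N=4$ and
\[
\theta_1=-\theta_3=u+\tfrac\pi2-y,\qquad\theta_2=-\theta_4=u-\tfrac\pi2+y.
\]
Take $\nu_1=-\nu_3=(1+\gamma)\beta$ and $\nu_2=-\nu_4=(1-\gamma)\beta$, where $\beta>0$ and $0\le\gamma\le1$. Then $R=|\cos u\sin y|$, $\D(\V)=2(1+\gamma)\beta$, the variance of the frequencies is $\dot u^2+\dot y^2$, and \eqref{model} reduces to
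\begin{equation}\label{four}
\begin{aligned}
m\ddot u+\dot u&=\beta-\kappa\sin^2y\,\sin u\cos u,\\
m\ddot y+\dot y&=-\gamma\beta+\kappa\cos^2u\,\sin y\cos y.
\end{aligned}
\end{equation}

\begin{proof}[Proof of (2)]
Take $\gamma=0$, $u(0)=\dot u(0)=0$, $y(0)=y_0=\arcsin R^0$ and $\dot y(0)=-p$ with $p\ge0$. Let $P_+$ be the set of $p$ for which $\dot y$ becomes positive before $y$ leaves $(0,\pi/2)$. Let $P_-$ be the set of $p$ for which $y$ first leaves this interval through $0$.

These sets are disjoint, because $e^{t/m}\dot y$ is nondecreasing while $y\in(0,\pi/2)$. They are open in $[0,\infty)$, because by uniqueness $y$ can reach $0$ only with $\dot y\ne0$. Also $0\in P_+$, since then $\ddot y(0)>0$.

Let $\lambda>0$ solve $m\lambda^2-\lambda=\kappa$. While $y\in(0,\pi/2)$, the function $z=\dot y+\lambda y$ satisfies $m\dot z\le(m\lambda-1)z$. If $p>\lambda y_0$, this gives $\dot y\le z\le z(0)<0$, so $p\in P_-$. By connectedness, some $p\le\lambda y_0$ lies in neither set. For this $p$, we have $0<y\le y_0$ at all times.

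With $\gamma=0$, system \eqref{four} has no equilibrium with $0\le y<\pi/2$. So this solution does not lock. Finally,
\[
m\sqrt{\Var(\Omega^0)}=mp\le\frac{1+\sqrt{1+4m\kappa}}2\cdot\frac\pi2R^0\le3R^0\sqrt{1+m\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (3)]
First let $m=0$ and $\kappa=1$. Below, $c$ and $C$ are absolute constants, $\gamma>0$ is a small absolute constant, and $\beta$ is small. Let $w(u,y)$ be the point of $[\beta/2,2\beta]$ nearest to $\beta-\sin^2y\sin u\cos u$. Let $y_n$ solve
\[
\frac{dy}{du}=\frac{\cos^2u\,\sin y\cos y-\gamma\beta}{w(u,y)}\quad(u\le n\pi),\qquad y_n(n\pi)=0.
\]
While $|y_n|\le\frac12$, we can write $\sin y_n\cos y_n=\rho y_n$ with $\rho\in[\frac12,1]$, and
\begin{equation}\label{yn}
y_n(u)=\gamma\beta\int_u^{n\pi}\frac1w\exp\Big(-\int_u^z\frac{\rho\cos^2\zeta}w\,d\zeta\Big)dz.
\end{equation}

For $\ell>0$ we have
\[
\int_u^{u+\ell}\cos^2\zeta\,d\zeta\ge c\ell\big(\cos^2u+\min\{\ell,1\}^2\big).
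\]
This is clear for $\ell\ge1$. For $\ell\le1$ it follows by expanding $\cos(u+\ell\tau)$, since $\cos\ell\tau$ and $\ell^{-1}\sin\ell\tau$ are uniformly linearly independent in $L^2(0,1)$. Inserting this bound in \eqref{yn} gives
\[
0\le y_n(u)\le C\gamma\min\Big\{\frac\beta{\cos^2u},\,\beta^{1/3}\Big\},\qquad\text{and hence}\qquad y_n^2|\cos u|\le C^2\gamma^2\beta.
\]
By continuity these bounds hold for all $u\le n\pi$. Fix $\gamma$ with $C^2\gamma^2\le\frac12$. Then the truncation in $w$ is inactive along $y_n$.

The functions $y_n$ increase with $n$, and $y_{n+1}(u+\pi)=y_n(u)$. So they converge to a $\pi$-periodic solution $y$. Its graph is an orbit of \eqref{four} on which $\dot u\ge\beta/2$, so it does not lock. Start this orbit at $u_0=\frac\pi2-\beta^{1/3}$. Restricting the integral \eqref{yn} to $[u_0,\frac\pi2]$ gives $y(u_0)\ge\frac\gamma2e^{-2/3}\beta^{1/3}$. Therefore $R^0=\cos u_0\sin y(u_0)$ is comparable to $\beta^{2/3}$, while $\D(\V)\le4\beta$. Letting $\beta\to0$ proves (3) for $m=0$.

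On the cylinder $u\in\mathbb R/\pi\mathbb Z$ this orbit is closed. The divergence of the planar field is $\cos^2u\cos2y-\sin^2y\cos2u$, which has positive time average along the orbit when $\beta$ is small. So the orbit is hyperbolic. By Fenichel's theorem \cite{Fe}, for small $m>0$ system \eqref{four} has a slow manifold on which the vector field is $C^1$-close to the one for $m=0$. The closed orbit therefore persists, and its velocities stay bounded as $m\to0$. For $m$ small enough, the second inequality in \eqref{new} holds as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A. R. Bergen and D. J. Hill, \emph{A structure preserving model for power system stability analysis}, IEEE Trans. Power Appar. Syst. 100 (1981), 25--35.

\bibitem{CDHR} H. Cho, J.-G. Dong, S.-Y. Ha and S.-Y. Ryoo, \emph{Quantitative relaxation dynamics from generic initial configurations in the inertial Kuramoto model}, arXiv:2503.00720.

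\bibitem{CDHR2} H. Cho, J.-G. Dong, S.-Y. Ha and S.-Y. Ryoo, \emph{Inertia perturbation theory for the inertial Kuramoto model}, arXiv:2508.11241.

\bibitem{CHM} Y.-P. Choi, S.-Y. Ha and J. Morales, \emph{Emergent dynamics of the Kuramoto ensemble under the effect of inertia}, arXiv:1707.07164.

\bibitem{Er} B. Ermentrout, \emph{An adaptive model for synchrony in the firefly Pteroptyx malaccae}, J. Math. Biol. 29 (1991), 571--585.

\bibitem{Fe} N. Fenichel, \emph{Geometric singular perturbation theory for ordinary differential equations}, J. Differential Equations 31 (1979), 53--98.

\bibitem{HR} S.-Y. Ha and S.-Y. Ryoo, \emph{Asymptotic phase-locking dynamics and critical coupling strength for the Kuramoto model}, Comm. Math. Phys. 377 (2020), 811--857; arXiv:2004.05252.

\bibitem{HJ} A. Haraux and M. A. Jendoubi, \emph{Convergence of solutions of second-order gradient-like systems with analytic nonlinearities}, J. Differential Equations 144 (1998), 313--320.

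\bibitem{Ku} Y. Kuramoto, \emph{Self-entrainment of a population of coupled non-linear oscillators}, Lecture Notes in Phys. 39, Springer, 1975, 420--422.

\bibitem{LRS} G. A. Leonov, V. Reitmann and V. B. Smirnova, \emph{Non-Local Methods for Pendulum-Like Feedback Systems}, Teubner, 1992.

\bibitem{LHM} M. Levi, F. C. Hoppensteadt and W. L. Miranker, \emph{Dynamics of the Josephson junction}, Quart. Appl. Math. 36 (1978), 167--198.

\bibitem{MS} R. E. Mirollo and S. H. Strogatz, \emph{The spectrum of the locked state for the Kuramoto model of coupled oscillators}, Physica D 205 (2005), 249--266.

\bibitem{MP} J. Morales and D. Poyato, \emph{On the trend to global equilibrium for Kuramoto oscillators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 40 (2023), 631--716.

\bibitem{MRT} C. Moreno-Earle, S.-Y. Ryoo and G. To, \emph{Relaxation dynamics of the inertial Winfree model}, arXiv:2605.01695.

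\bibitem{Ry} S.-Y. Ryoo, \emph{Almost global convergence of the Winfree model}, arXiv:2601.01203.

\bibitem{Sh} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\end{thebibliography}

\end{document}
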